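\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\newcommand{\Del}{\mathbb{D}}
\newcommand{\bk}{\backslash}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}

\begin{document}

\title[Lower bounds for Weil--Petersson curvatures]
{A short proof of the lower bounds for Weil--Petersson curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.-P. Teo \cite{Teo} bounded the sectional and Ricci curvatures of the
Weil--Petersson metric from below by an explicit function of the
injectivity radius alone, and bounded the sectional curvature of the
universal Teichm\"uller space by an absolute constant. We deduce these
results, with the same constants, from the curvature formula by
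Bessel's inequality, an $L^2$ bound and the maximum principle. No
Green's function, projection kernel or series expansion is needed. For
compact surfaces, the argument also gives a short proof of the bound of
optimal order due to Bridgeman and Wu.
\end{abstract}

\maketitle

\section{Introduction}

The study of the curvature of the Weil--Petersson (WP) metric on the
moduli space $\mathcal{M}_g$, $g\geq 2$, goes back to Ahlfors
\cite{Ahlfors}. Tromba \cite{Tromba} and Wolpert \cite{Wolpert1} found
a formula for its Riemann tensor, and concluded that all its sectional
curvatures are negative. Some of them tend to $-\infty$ when a closed
geodesic is pinched \cite{Schumacher, Wolpert2}. A lower bound at
$X\in\mathcal{M}_g$ is therefore sought in terms of the injectivity
radius $r_X$, which is half the systole of $X$. Huang \cite{Huang} used
harmonic maps to obtain such a bound for the sectional curvature,
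uniformly in $g$. Teo \cite{Teo} made it explicit and extended it to
the Ricci curvature. With
\begin{equation}\label{eq:C}
C(r)=\left\{\frac{4\pi}{3}\left(1-\sech^6\frac r2\right)\right\}^{-1/2},
\qquad 0<r\leq\infty,
\end{equation}
her theorem says that the holomorphic sectional, sectional and Ricci
curvatures at $X$ are at least $-2C(r_X)^2$, and that the scalar
curvature is at least $-2(3g-3)C(r_X)^2$. On the universal
Teichm\"uller space, she showed that the holomorphic sectional and
sectional curvatures are at least $-\frac{3}{2\pi}$ and have no
negative upper bound.

The proof in \cite{Teo} has three stages. A single harmonic Beltrami
differential is estimated through its Taylor series. A second argument,
based on the projection kernel, extends the estimate to the sum
$\sum|\nu_\beta|^2$ over an orthonormal basis. Finally, the integrals
in the curvature formula are compared with one another by a chain of
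inequalities of Wolpert, which rests on the positivity of a Green's
function. The shortest version known to us is that of Bridgeman and Wu
\cite{BW}, on which the recent article \cite{Wu2} also relies. It
replaces the second stage by the extremal characterization of
$\sum|\nu_\beta|^2$, in a form due to Bromberg
\cite[Proposition 4.1]{BW}, and retains the other two.

In this article the first two stages are replaced by one application of
Bessel's inequality, to an explicit differential supported in a disc.
The comparison in the third stage is dropped. Each component of the
Riemann tensor is bounded directly in $L^2$, which settles all the
sectional curvatures, on the moduli space and on the universal
Teichm\"uller space alike. The Ricci curvature needs in addition only
the sign of the Laplacian at a maximum point. The only result we quote
in proving Teo's theorem is the curvature formula, which is also the
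starting point of \cite{Huang, Teo, BW}.

The tools themselves are classical. Bessel's inequality is a standard
device in the theory of the kernel function \cite{Bergman}, and
Beltrami differentials supported in a disc were used by Wu
\cite[Section 3]{Wu1} to construct special tangent vectors. The $L^2$
bound appears in Wolf and Wu \cite[Lemma 2.2]{WW}, who applied it to
the scalar and holomorphic sectional curvatures
\cite[Propositions 2.5 and 2.7]{WW}; for the disc, see \cite{HW}. Our
contribution is the shorter route to the whole theorem.

This route has a further benefit, since the disc need not be embedded
in $X$. Bridgeman and Wu \cite{BW} improved Teo's bound for small $r_X$
from order $r_X^{-2}$ to the optimal order $r_X^{-1}$, by a detailed
analysis of Laurent series in collars. For compact surfaces we recover
their bound, with the same constant, by counting how often a disc of
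fixed radius overlaps itself.

Section 2 fixes the notation and states the curvature formula. Section
3 treats the moduli space, and Section 4 the universal Teichm\"uller
space.

\section{Background}

We keep the normalizations of \cite{Teo}. Let $\Del$ be the unit disc,
with hyperbolic density $\rho(z)=4(1-|z|^2)^{-2}$, area element
$dA=\rho\,d^2z$ and distance $d$. The hyperbolic disc of radius $r$
about the origin is
\[
D_r=\{z:|z|<\tanh(r/2)\}.
\]
Throughout, $X=\Gamma\bk\Del$ is either a compact Riemann surface of
genus $g\geq2$ with covering group $\Gamma$, or $\Del$ itself. In the
second case $\Gamma$ is trivial and $r_X=\infty$. In both cases the
covering map $\Del\to X$ is injective on $D_{r_X}$.

A Beltrami differential on $X$ is a measurable function $\mu$ on $\Del$
such that
\[
\gamma^*\mu:=(\mu\circ\gamma)\,\ov{\gamma'}/\gamma'=\mu
\qquad\text{for all }\gamma\in\Gamma.
\]
If $\mu$ and $\nu$ are two of them, then $\mu\bar\nu$ is a function on
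$X$. For Beltrami differentials and for functions on $X$, we write
\[
\langle\mu,\nu\rangle=\iint_X\mu\bar\nu\,dA,\qquad
\Vert\mu\Vert^2=\langle\mu,\mu\rangle .
\]
A Beltrami differential is harmonic if it equals $\rho^{-1}\bar q$ with
$q$ holomorphic. Let $H(X)$ be the space of harmonic Beltrami
differentials of finite norm. For compact $X$, it has complex dimension
$3g-3$ and is the tangent space at $X$ of the Teichm\"uller space. The
space $H(\Del)$ is identified with the tangent space at any point of
$T_H(1)$, the universal Teichm\"uller space with the Hilbert structure
of Takhtajan and Teo \cite{TT}. In either case the WP metric is given
by $\langle\,\cdot\,,\cdot\,\rangle$.

The Laplacian $\Delta=-\rho^{-1}\pa\bar\pa$ is a nonnegative
self-adjoint operator in $L^2(X)$. Put
\[
G=(1+2\Delta)^{-1}.
\]
The Riemann tensor of the WP metric, evaluated on
$\nu_\alpha,\nu_\beta,\nu_\lambda,\nu_\delta\in H(X)$, is
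\begin{equation}\label{eq:R}
R_{\alpha\bar\beta\lambda\bar\delta}
=-\iint_X G(\nu_\alpha\bar\nu_\beta)\,\nu_\lambda\bar\nu_\delta\,dA
 -\iint_X G(\nu_\alpha\bar\nu_\delta)\,\nu_\lambda\bar\nu_\beta\,dA .
\end{equation}
This is proved in \cite{Tromba, Wolpert1} for compact $X$, and in
\cite{TT} for $X=\Del$.

\section{Lower bounds for the curvatures on the moduli space of compact
Riemann surfaces}

Every real tangent plane is spanned by unit vectors
$\nu_\alpha,\nu_\beta$ with
$\operatorname{Re}\langle\nu_\alpha,\nu_\beta\rangle=0$. Its sectional
curvature is
\begin{equation}\label{eq:K}
K_{\alpha,\beta}=\tfrac14\left(
R_{\alpha\bar\beta\beta\bar\alpha}+R_{\beta\bar\alpha\alpha\bar\beta}
-R_{\alpha\bar\beta\alpha\bar\beta}-R_{\beta\bar\alpha\beta\bar\alpha}
\right).
\end{equation}
The choice $\nu_\beta=i\nu_\alpha$ gives the holomorphic sectional
curvature $s_\alpha=R_{\alpha\bar\alpha\alpha\bar\alpha}$. When $X$ is
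compact and $\nu_1,\dots,\nu_{3g-3}$ is an orthonormal basis of $H(X)$,
the Ricci curvature in the direction $\nu_\alpha$ and the scalar
curvature are
\begin{equation}\label{eq:Ric}
\mathcal{R}_{\alpha\bar\alpha}
=\sum_{\beta=1}^{3g-3}R_{\alpha\bar\beta\beta\bar\alpha},
\qquad
S=\sum_{\alpha=1}^{3g-3}\mathcal{R}_{\alpha\bar\alpha}.
\end{equation}

We shall bound all of these in terms of
\[
\Lambda=\sup\ \sum_\beta|\nu_\beta(x)|^2,
\]
where the supremum is over all $x\in X$ and all finite orthonormal
families $\{\nu_\beta\}$ in $H(X)$. Families with one member are
allowed, so $|\nu|^2\leq\Lambda$ for every unit vector $\nu$. We
include the case $X=\Del$ for use in Section 4.

\begin{proposition}\label{prop:Bessel}
We have $\Lambda\leq C(r_X)^2$.
\end{proposition}

\begin{proof}
Given $x\in X$, choose the covering $\Del\to X$ so that $0$ lies over
$x$. For $0<r\leq\infty$, let
\[
\kappa_r(z)=C(r)^2(1-|z|^2)^2\quad\text{on }D_r,\qquad
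\kappa_r=0\quad\text{elsewhere}.
\]
This function is radial. Its Euclidean integral is $1/4$, by
\eqref{eq:C} and
\[
\iint_{D_r}(1-|z|^2)^2\,d^2z=\pi\int_0^{\tanh^2(r/2)}(1-t)^2\,dt
=\frac\pi3\left(1-\sech^6\frac r2\right).
\]
If $q$ is holomorphic on $D_r$ and $\nu=\rho^{-1}\bar q\in L^2(D_r,dA)$,
the mean value property on circles therefore gives
\begin{equation}\label{eq:mean}
\iint_{D_r}\nu\kappa_r\,dA=\iint_{D_r}\bar q\,\kappa_r\,d^2z
=\tfrac14\,\ov{q(0)}=\nu(0).
\end{equation}
This applies to $\nu=\kappa_r$, for which $q$ is constant, and yields
$\iint_{D_r}\kappa_r^2\,dA=C(r)^2$.

Take $r=r_X$. Then $D_r$ embeds in $X$, so we may regard $\kappa_r$ as
a square integrable Beltrami differential on $X$. By \eqref{eq:mean}
and Bessel's inequality,
\[
\sum_\beta|\nu_\beta(0)|^2=\sum_\beta|\langle\nu_\beta,\kappa_r\rangle|^2
\leq\Vert\kappa_r\Vert^2=C(r_X)^2. \qedhere
\]
\end{proof}

Only the following two standard properties of $G$ will be used.

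\begin{lemma}\label{lem:G}\mbox{}

\noindent A. For every $f\in L^2(X)$, we have
$\Vert Gf\Vert\leq\Vert f\Vert$.

\noindent B. If $X$ is compact and $f$ is smooth and real, then
$Gf\leq\max f$.
\end{lemma}

\begin{proof}
Part A holds because $1+2\Delta\geq1$. In part B, the function $u=Gf$
is smooth and real. At a point where it is largest, $\Delta u\geq0$ and
so $u\leq u+2\Delta u=f$.
\end{proof}

\begin{proposition}\label{prop:sec}
The holomorphic sectional and sectional curvatures are at least
$-2\Lambda$, and hence at least $-2C(r_X)^2$.
\end{proposition}

\begin{proof}
Let $\nu_\alpha,\nu_\beta$ be as in \eqref{eq:K}, and suppose that
$|\nu_\alpha|^2\leq M$ and $|\nu_\beta|^2\leq M$ on $X$. Then
$\Vert\nu_j\bar\nu_k\Vert\leq\sqrt M$ for all $j,k\in\{\alpha,\beta\}$.
By the Cauchy--Schwarz inequality and Lemma \ref{lem:G}A, each integral
in \eqref{eq:R} with indices in $\{\alpha,\beta\}$ has modulus at most
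$M$. So \eqref{eq:K} gives
\begin{equation}\label{eq:M}
|K_{\alpha,\beta}|\leq2M.
\end{equation}
We can always take $M=\Lambda$.
\end{proof}

\begin{proposition}\label{prop:Ric}
Let $X$ be compact of genus $g$.

\noindent A. The Ricci curvature is at least $-2\Lambda$, and hence at
least $-2C(r_X)^2$.

\noindent B. The scalar curvature is at least $-2(3g-3)\Lambda$, and
hence at least $-2(3g-3)C(r_X)^2$.
\end{proposition}

\begin{proof}
Extend a given unit vector $\nu_\alpha$ to an orthonormal basis, and
put $B=\sum_\beta|\nu_\beta|^2$, so that $B\leq\Lambda$. Using
\eqref{eq:R}, the self-adjointness of $G$, and then the two parts of
Lemma \ref{lem:G} in turn, we get
\begin{align*}
-\mathcal{R}_{\alpha\bar\alpha}
&=\sum_\beta\bigl\langle G(\nu_\alpha\bar\nu_\beta),
   \nu_\alpha\bar\nu_\beta\bigr\rangle
  +\bigl\langle|\nu_\alpha|^2,GB\bigr\rangle\\
&\leq\iint_X|\nu_\alpha|^2\,(B+GB)\,dA\leq2\Lambda .
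\end{align*}
This is part A, and summing over $\alpha$ gives part B.
\end{proof}

The proof of Teo's theorem on $\mathcal{M}_g$ is now complete. The rest
of this section is a supplement concerning the boundary of the moduli
space. As $r_X\to0$, the bound $-2C(r_X)^2$ has order $r_X^{-2}$,
whereas the holomorphic sectional curvature in the pinching direction
has order $r_X^{-1}$ \cite[Corollary 16]{Wolpert2}. The loss comes from
shrinking $D_r$ until it embeds, so we fix its radius at
$\epsilon=\sinh^{-1}(1)$ instead.

We use the Margulis lemma in its sharp form
\cite[Theorem 8.3.1]{Beardon}: if $\gamma_1,\gamma_2$ generate a
nonelementary Fuchsian group without elliptic elements, then
\[
\sinh\bigl(\tfrac12d(w,\gamma_1w)\bigr)\,
\sinh\bigl(\tfrac12d(w,\gamma_2w)\bigr)\geq1
\qquad\text{for all }w\in\Del.
\]
For compact $X$, the nontrivial elements of $\Gamma$ that move a given
point by less than $2\epsilon$ therefore share an axis, and so lie in
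one cyclic subgroup. This gives the compact case of
\cite[Theorem 1.3]{BW}.

\begin{proposition}\label{prop:thin}
If $X$ is compact and $r_X\leq\epsilon$, then $\Lambda\leq1/r_X$.
Consequently, the holomorphic sectional, sectional and Ricci curvatures
are at least $-2/r_X$, and the scalar curvature is at least
$-2(3g-3)/r_X$.
\end{proposition}

\begin{proof}
Again let $0$ lie over a given point of $X$. For $w\in D_\epsilon$, all
$\gamma\in\Gamma$ with $\gamma w\in D_\epsilon$ are powers of one
hyperbolic element $\gamma_0\in\Gamma$. Since
$d(\gamma_0^jw,\gamma_0^kw)\geq2r_X|j-k|$ and $D_\epsilon$ has diameter
$2\epsilon$, there are at most $N=1+\epsilon/r_X$ of them. Thus the
Beltrami differential
\[
\kappa=\sum_{\gamma\in\Gamma}\gamma^*\kappa_\epsilon
\]
has at most $N$ nonzero terms at each point, and
$|\kappa|^2\leq N\sum_\gamma|\gamma^*\kappa_\epsilon|^2$. Unfolding the
integrals over $X$ to $\Del$ and using \eqref{eq:mean}, we find that
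$\Vert\kappa\Vert^2\leq NC(\epsilon)^2$, and that
$\langle\nu,\kappa\rangle=\nu(0)$ for all $\nu\in H(X)$. Bessel's
inequality now gives
\[
\Lambda\leq NC(\epsilon)^2\leq\frac{2\epsilon\,C(\epsilon)^2}{r_X}.
\]
Finally, $\epsilon<0.89$, and $\sech^2(\epsilon/2)=2(\sqrt2-1)$ gives
$C(\epsilon)^2<0.56$. Hence $2\epsilon\,C(\epsilon)^2<1$. The curvature
bounds follow from Propositions \ref{prop:sec} and \ref{prop:Ric}.
\end{proof}

Bridgeman and Wu also treat punctured surfaces, and they obtain
estimates in terms of the injectivity radius at a point. We do not
reprove those results.

\section{Bounds for the curvatures on the universal Teichm\"uller space}

Since $C(\infty)^2=\frac{3}{4\pi}$, the case $X=\Del$ of Proposition
\ref{prop:sec} reads as follows.

\begin{proposition}
Every holomorphic sectional or sectional curvature of $T_H(1)$ is at
least $-\frac{3}{2\pi}$.
\end{proposition}

For the boundedness of the whole Riemann tensor and of the curvature
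operator of $T_H(1)$, see \cite{GBR} and \cite{HW} respectively. It
remains to find planes of arbitrarily small curvature. We use the same
vectors as \cite{Teo}, and estimate them by the binomial theorem.

\begin{proposition}
Neither the holomorphic sectional curvature nor the sectional curvature
of $T_H(1)$ is bounded above by a negative constant.
\end{proposition}

\begin{proof}
For $n\geq2$, let
$\nu_n=\sqrt{2(n^3-n)/\pi}\;\rho^{-1}\bar z^{\,n-2}$. These vectors are
orthogonal by rotational symmetry, and they have norm one because
$\int_0^1(1-t)^2t^{n-2}\,dt=2/(n^3-n)$. With $t=|z|^2$, we have
\[
|\nu_n(z)|^2=\frac{3}{\pi(n+2)}\binom{n+2}{4}(1-t)^4t^{n-2}
\leq\frac{3}{\pi(n+2)},
\]
since $\binom{n+2}{4}(1-t)^4t^{n-2}$ is one of the nonnegative terms in
the expansion of $((1-t)+t)^{n+2}=1$. By \eqref{eq:M}, both $|s_n|$ and
$|K_{n,n+1}|$ are at most $6/(\pi(n+2))$, which tends to zero.
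\end{proof}

\end{document}
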